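\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Null-homotopic knots and cosmetic surgeries]{Null-homotopic knots in lens spaces and surface bundles admit no purely cosmetic $\pm 1/n$-surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $1/m$- and $-1/n$-surgery ($m,n>0$) on a nontrivial null-homotopic knot give different oriented manifolds whenever the ambient 3-manifold has a residually finite solvable fundamental group. This covers lens spaces, surface bundles, and a finite cover of every closed 3-manifold. For $S^3$ it is a theorem of Daemi, Lidman and Miller Eismeier. Their proof uses the vanishing of the instanton homology of $S^3$. We use signatures of covering spaces to split off the instanton homology of the ambient manifold instead. As an application, a crossing that can be smoothed to a two-bridge knot is never cosmetic.
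\end{abstract}

\maketitle

\section{Introduction}

Two Dehn surgeries on a knot are \emph{purely cosmetic} when their slopes differ but their results are the same oriented manifold. Gordon's Cosmetic Surgery Conjecture \cite[Problem 1.81(A)]{Kirby} predicts that, in any closed oriented 3-manifold, this does not happen along inequivalent slopes if the knot exterior is irreducible and not a solid torus.

In $S^3$, Hanselman \cite{Hanselman} reduced the problem to the slopes $\pm2$ and $\pm1/n$, and Ichihara, Jong, Mattman and Saito \cite{IJMS} settled it for two-bridge knots. Daemi, Lidman and Miller Eismeier \cite{DLME} then excluded $\pm 1/n$ for all knots, and a proof of the full conjecture in $S^3$ has been announced in \cite{OpenAI}.

Much less is known in other manifolds. When one slope is the meridian, there are theorems for null-homologous knots in L-spaces \cite{Gainullin}, for null-homotopic knots (see \cite{DL} and the references in \cite{Lee}), and for elliptic manifolds \cite{Lee}. Integral surgeries on knots generating $H_1(S^2\times S^1)$ are treated in \cite{DLME}, and \cite{IJT} bounds the number of integral cosmetic pairs on null-homologous knots in rational homology spheres. Here we treat the pairs $1/m$, $-1/n$, which Heegaard Floer homology cannot exclude even in $S^3$.

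Throughout, $Y$ is a closed connected oriented 3-manifold, $\pi=\pi_1(Y)$, and $\cong$ denotes an orientation-preserving homeomorphism. A knot is \emph{nontrivial} if it does not bound a disk, and $K(r)$ is the result of $r$-surgery on $K$. A group is \emph{residually finite solvable} if each nontrivial element survives in some finite solvable quotient.

\begin{theorem}\label{ThmMain}
Suppose that $\pi$ is residually finite solvable, and let $K$ be a nontrivial null-homotopic knot in $Y$. Then $K(1/m)\not\cong K(-1/n)$ for all $m,n>0$.
\end{theorem}

Each $K(1/n)$ has a natural degree one map onto $Y$. The next theorem, for arbitrary $Y$, says that no homeomorphism respects these maps.

\begin{theorem}\label{ThmAny}
Let $K$ be a nontrivial null-homotopic knot with irreducible exterior in any $Y$, and let $m,n>0$. No orientation-preserving homeomorphism $K(-1/n)\to K(1/m)$ matches the kernels of the natural epimorphisms onto $\pi$.
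\end{theorem}

\begin{theorem}\label{ThmLens}
If $K$ is a nontrivial null-homologous knot in a lens space, then the oriented manifolds $K(1/n)$, $n\in\Z$, are pairwise distinct.
\end{theorem}

\begin{corollary}\label{CorCross}
Suppose that one of the two smoothings of a crossing of a knot in $S^3$ is a two-bridge knot. If changing the crossing preserves the knot type, then the crossing is nugatory.
\end{corollary}

From \cite{DLME} we take the idea that a null-homotopy in a surgery triangle strictly lowers the Chern--Simons filtration. There the null-homotopy is an isomorphism, because $S^3$ has no irreducible flat connections. For general $Y$ it is not even a chain map. Our contribution is to show that a cosmetic homeomorphism forces the filtered instanton homology of $Y$ to split off from that of the surgeries. The comparison can then be made on the complementary summands.

\begin{remark}
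The hypothesis of Theorem~\ref{ThmMain} holds for lens spaces and for all manifolds with polycyclic fundamental group. It holds for surface bundles over $S^1$, because the characteristic subgroups of $2$-power index in an orientable surface group have trivial intersection. By \cite{AF}, it holds for a finite cover of every $Y$.

These results fall short of Gordon's conjecture. We do not treat slopes other than $1/n$, or knots that are essential in $\pi$. For general $Y$ we obtain only Theorem~\ref{ThmAny}.
\end{remark}

We fix some notation. Let $K$ be null-homotopic, with exterior $M$, meridian $\mu$ and Seifert longitude $\lambda$. Write $M(\gamma)$ for the filling of $M$ along $\gamma$, and put
\[ Y_u=M(\mu-u\lambda)=K(-1/u)\qquad(u\in\Z), \]
so that $Y_0=Y$. The map $\pi_1(M)\to\pi$ kills both $\mu$ and $\lambda$, so it induces epimorphisms $e_u\colon\pi_1(Y_u)\to\pi$. We call a homeomorphism $f\colon Y_n\to Y_{-m}$ \emph{compatible} if $f_*(\ker e_n)=\ker e_{-m}$. Attaching a 2-handle along $\lambda$ with framing $-1$ gives a cobordism $W_u$ from $Y_u$ to $Y_{u+1}$. It has $\chi=1$, $\sigma=-1$ and fundamental group $\pi$.

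The nontriviality of $K$ enters through the following lemma. Gabai's theorem is used here as in the work of Lackenby \cite{Lackenby} and Ni \cite{Ni}.

\begin{lemma}\label{LemZero}
If $K$ is nontrivial and $M$ is irreducible, then $K(0)$ is the connected sum of an irreducible manifold and a rational homology sphere.
\end{lemma}

\begin{proof}
By \cite{Ni}, $K(0)$ has no $S^2\times S^1$ summand. This suffices if $b_1(M)=1$.

For the remaining case we prove a more general claim. Let $M$ be irreducible with torus boundary and $b_1(M)\ge2$, and suppose that the core of $M(\mu)$ has finite order in $\pi_1$. Then $M(\gamma)$ has the stated form for every $\gamma\ne\mu$. We use induction on the maximal number of disjoint non-parallel incompressible tori in $M$.

Choose a closed non-separating norm-minimizing surface $S\subset M$. By \cite[Theorem 1.8]{Gabai}, one of the following holds.
\begin{enumerate}
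\item[(i)] All fillings but at most one carry a taut foliation having $S$ as a leaf, and their cores have infinite order.
\item[(ii)] $M=M'\cup_T V$, where $T$ is a torus, $S\subset M'$, $\partial M\subset V$, $V$ is not a product, and both tori of $\partial V$ inject into $H_1(V)$.
\end{enumerate}
In case (i) the exception is $\mu$, so $M(\gamma)$ is irreducible.

In case (ii), $T$ is incompressible in $M$ and $b_1(M')\ge 2$. The core has infinite order in $H_1(V(\mu))$, so $T$ must compress in $V(\mu)$, say along $\mu'$. In $H_1(V)$ we have $\mu'=w\mu$ with $w\neq 0$. Collapsing the closed summands of $V(\mu)$ sends the core of $M(\mu)$ to the $w$th power of the core of $M'(\mu')$, which therefore has finite order.

By Scharlemann's theorem \cite{Scharlemann}, either $V(\gamma)$ is irreducible or $V$ contains a cable space adjacent to $\partial M$ with fiber slope $\gamma$. In the second case we replace $V$ by this cable space; the previous paragraph still applies. Thus $V(\gamma)$ is the sum of an irreducible manifold $V'$ and a lens space or $S^3$. If $V'$ is not a solid torus, then $M'\cup V'$ is irreducible and we are done. Otherwise the meridian $\gamma'$ of $V'$ is a multiple of $\gamma$ in $H_1(V)$. Hence $\gamma'\ne\mu'$, and induction applies to $M'(\gamma')$.
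\end{proof}

\section{Null-homotopic knots}

We prove Theorems~\ref{ThmMain} and \ref{ThmAny} in three steps. In this section $K$ is null-homotopic, $m,n>0$, and $f\colon Y_n\to Y_{-m}$ is an orientation-preserving homeomorphism, which we take to be smooth.

\subsection{Signature}

Since $K$ is null-homotopic, we can write
\begin{equation}\label{eqLambda}
\lambda=\prod_j g_j\,\mu^{\varepsilon_j}g_j^{-1}\quad\text{in }\pi_1(M),\qquad \varepsilon_j=\pm1 .
\end{equation}
Let $[g_j]$ be the image of $g_j$ in $\pi$. The first step compares signatures of covers, in the manner of Casson and Gordon \cite{CG}.

\begin{proposition}\label{PropSig}
\textup{(1)} If $\pi$ is residually finite solvable, then $f$ is compatible.

\textup{(2)} If $f$ is compatible, then $\sum_j\varepsilon_j[g_j]=0$ in $\Z[\pi]$ for every expression \eqref{eqLambda}.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a normal subgroup of finite index $d$ in $\pi$, and denote the corresponding covers by tildes. The knot $K$ lifts to $d$ null-homotopic knots in $\widetilde Y$. Let $L$ be their linking matrix, with framings given by the lifts $\lambda_i$ of $\lambda$. Their meridians $\mu_i$ are independent in $H_1(\widetilde M)$, and $\lambda_i=\sum_kL_{ik}\mu_k$. We claim that
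\begin{equation}\label{eqClaim}
f_*\bigl(e_n^{-1}(\Gamma)\bigr)=e_{-m}^{-1}(\Gamma)\quad\Longrightarrow\quad L=0 .
\end{equation}

Glue the two ends of $W_{-m}\cup\dots\cup W_{n-1}$ by $f$. The result is a closed oriented 4-manifold of signature $-(m+n)$. Under the hypothesis of \eqref{eqClaim}, $f$ lifts, so the $\widetilde W_u$ glue up to a $d$-fold cover of this manifold. The signature is additive under gluing and multiplicative under finite covers, so
\[ \sum_{u=-m}^{n-1}\sigma(\widetilde W_u)=-d(m+n). \]
Each $\widetilde W_u$ consists of $d$ two-handles, so $\sigma(\widetilde W_u)\ge-d$. Hence equality holds for every $u$. The signatures of $\widetilde W_0$ and $\widetilde W_{-1}$ are those of $L-I$ and $-(L+I)$. So every eigenvalue of the symmetric matrix $L$ lies in $(-1,1)$. Its entries are then integers of absolute value less than one, which proves \eqref{eqClaim}.

(1) For a finitely generated group $G$, define characteristic subgroups of finite index by
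\[ G^{(1)}=G,\qquad G^{(i+1)}=\ker\bigl(G^{(i)}\to H_1(G^{(i)};\Z/i!)\bigr). \]
Every homomorphism to a finite solvable group kills some $G^{(i)}$. Thus $\bigcap_i\pi^{(i)}=1$.

We show by induction that $\pi_1(Y_u)^{(i)}=e_u^{-1}(\pi^{(i)})$ for $u=n,-m$. If this holds for $i$, then \eqref{eqClaim} applies to $\Gamma=\pi^{(i)}$. So the $\lambda_i$ vanish in $H_1(\widetilde M)$, and $e_u$ induces an isomorphism $H_1(\widetilde Y_u)\to H_1(\widetilde Y)$. This gives the statement for $i+1$. Therefore $\ker e_u=\bigcap_i\pi_1(Y_u)^{(i)}$, and any isomorphism preserves this subgroup.

(2) A compatible $f$ induces an automorphism of $\pi$, so \eqref{eqClaim} applies to every characteristic $\Gamma$ of finite index. By \eqref{eqLambda}, the entries of a row of $L$ are the coefficients of $\sum_j\varepsilon_j[g_j]$ in $\Z[\pi/\Gamma]$. Since 3-manifold groups are residually finite, we can choose $\Gamma$ so that distinct elements among the $[g_j]$ remain distinct in $\pi/\Gamma$.
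\end{proof}

\subsection{Flat connections}

We use instanton homology with coefficients in $\Z/2$; see \cite{Donaldson,Scaduto}. Let $Y_u^\#=Y_u\# T^3$, with the $U(2)$ bundle whose first Chern class is dual to a circle factor of $T^3$. Connections have fixed determinant, gauge transformations have determinant one, and ``flat'' means projectively flat. All flat connections are irreducible, and modulo gauge they form two copies of $\mathrm{Hom}(\pi_1(Y_u),SU(2))$.

Let $C_u$ be the Floer complex for a small holonomy perturbation. Its homology $V_u$ is two copies of the framed instanton homology $I^\#(Y_u)$. Cobordisms are summed with $[0,1]\times T^3$ along an arc.

Fix a Seifert surface in $M$ and cap it off in $W_u$ with the core of the handle. There are two chain maps $a_u,b_u\colon C_u\to C_{u+1}$. The map $a_u$ uses the bundle that is trivial on $W_u$, and $b_u$ uses the bundle twisted along the capped surface. We need two exact triangles.

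\begin{enumerate}
\item[(T1)] (Floer; see \cite[Theorem 2.1]{Scaduto}.) The homology of $\Cone(a_u)$ is the instanton homology of $K(0)\#T^3$, with the bundle further twisted along $\mu$. In particular its dimension $k$ does not depend on $u$.
\item[(T2)] (Culler--Daemi--Xie \cite{CDX}; see also \cite[Section 5]{DLME}.) There is a map $g_u\colon C_{u-1}\to C_{u+1}$ with
\[ \partial g_u+g_u\partial=a_ub_{u-1}+b_ua_{u-1}. \]
It counts instantons of index $-1$ over one-parameter families of metrics on $W_{u-1}\cup W_u$. The total complex $C_{u-1}\to C_u\oplus C_u\to C_{u+1}$ formed from these maps is acyclic.
\end{enumerate}

We also need two standard facts about energy; compare \cite{NST,DLME}. Each generator $\alpha$ lies close to a flat connection, and so belongs to a definite component of the flat moduli space. Let $A$ be a connection on a cobordism with limits $\alpha$ and $\beta$. Extend it by short paths to the nearby flat connections, and let $\kappa(A)$ be the Chern--Weil energy of the extension, normalized so that a unit instanton has $\kappa=1$.

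\begin{enumerate}
\item[(E1)] Every cobordism we use has $\chi+\sigma=0$. The index theorem \cite{APS} therefore gives real numbers $\ell(\alpha)$, independent of the cobordism, with
\[ \ind A=8\kappa(A)-\ell(\alpha)+\ell(\beta). \]
The number $\ell(\alpha)$ combines the $\rho$-invariant and nullity of the nearby flat connection with the spectral flow along the short path.
\item[(E2)] If the perturbations are small enough, every instanton that is counted has $\kappa\ge0$. If $\kappa=0$, then the components of its two limits contain the restrictions of a common flat connection on the cobordism.
\end{enumerate}
For (E2), note that $\kappa$ takes values in a discrete set and differs from the analytic energy by an amount that tends to zero with the perturbations. The second assertion follows from Uhlenbeck compactness. We apply (E2) to only finitely many maps.

Regard $C_u$ as a $\Z$-graded complex by placing a copy of the whole Floer complex in each degree. Give the copy of $\alpha$ in degree $d$ the level $\ell(\alpha)+d$, and let $F_rC_u$ be spanned by the generators of level at most $r$. By (E1), an instanton of index $i$ lowers degree by $i$ and level by $8\kappa$. Hence $\partial$, $a_u$, $b_u$, $g_u$, continuation maps and the homotopies between them all preserve $F_r$. The associated graded maps, denoted by $\gr$, count the instantons with $\kappa=0$.

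Call a flat connection on $Y_u^\#$ \emph{old} if its representation of $\pi_1(Y_u)$ factors through $e_u$, that is, if it sends $\mu$ to $1$.

\begin{proposition}\label{PropOld}
Suppose that $f$ is compatible. Then the old flat connections form a union of components, so $\gr C_u$ is the direct sum of an old and a new subcomplex. The perturbations can be chosen so that, for $-m\le u<n$, the map $\gr a_u$ is an isomorphism between the old subcomplexes and is zero on the new one.
\end{proposition}

Cobordism maps were computed from flat connections in a similar way in \cite{DLVW}.

\begin{proof}
Choose a neighborhood $U\subset Y^\#$ of a graph that supports arbitrarily small holonomy perturbations $h$ making all critical points on $Y^\#$ nondegenerate. We may assume that $K$ is disjoint from $U$ and null-homotopic in its complement. Indeed, $K$ is obtained from a small unknot by isotopies and crossing changes. We can drag the graph along during the isotopies, and make the crossing changes away from it. So \eqref{eqLambda} can be taken to hold in the complement of $K\cup U$. We use the same $h$ on every $Y_u^\#$.

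\smallskip
\emph{Generators.} Let $\alpha$ be a flat or $h$-perturbed flat connection on $Y_u^\#$ that is close to an old one. It is flat outside $U$; let $\rho$ be its holonomy there. By Proposition~\ref{PropSig}(2), the operator
\[ T=\sum_j\varepsilon_j\Ad\rho(g_j) \]
on $\mathfrak{su}(2)$ is as small as we wish. Write $\rho(\mu)=\exp\xi$ with $\xi$ small. Then \eqref{eqLambda} gives $\rho(\lambda)=\exp(T\xi+O(|\xi|^2))$, and the relation $\mu=\lambda^u$ forces $\xi=0$.

Thus the old flat connections form an open and closed set. Moreover, the nearby critical points have trivial holonomy on $\partial M$, so they correspond bijectively to the critical points on $Y^\#$. An infinitesimal deformation of such a point gives a cocycle $z$ with $z(\mu)=uz(\lambda)=uTz(\mu)$. It therefore vanishes on $\partial M$ and comes from a deformation on $Y^\#$. Hence these critical points are nondegenerate.

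\smallskip
\emph{Instantons with $\kappa=0$.} Since $\pi_1(W_u)=\pi$, (E2) shows that these instantons have old limits. Give the cobordism cylindrical ends and a metric that is a product on $\R\times U$. Let $\mathcal F(A)$ be the trace-free curvature of $A$ plus the perturbation term on $\R\times U$, so that the equation is $\mathcal F(A)^+=0$. Let $s(\alpha)$ be the value of the perturbed Chern--Simons functional at $\alpha$, measured from the nearby flat connection. For a solution from $\alpha$ to $\beta$ with $\kappa=0$, the norm $\|\mathcal F(A)\|^2$ is a fixed positive multiple of $s(\alpha)-s(\beta)$.

Each old $\alpha$ extends to exactly one solution $A_\alpha$ with $\mathcal F=0$. It is constant on $\R\times U$ and flat elsewhere, and it ends at the corresponding generator on $Y_{u+1}^\#$. All other solutions with $\kappa=0$ strictly lower $s$.

\smallskip
\emph{Regularity of $A=A_\alpha$.} Let $D$ be the linearization of $\mathcal F$ at $A$, and put $Q(\omega,\omega')=-\int\mathrm{tr}(\omega\wedge\omega')$. Gauge invariance gives $Dd_A=0$. The second order term of the energy identity gives $Q(Dv,Dv)=0$ for every decaying 1-form $v$.

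In the homology of the complement of $K\cup U$ with coefficients in $\ad\alpha$, we have $\lambda\otimes\xi=\mu\otimes T^*\xi$. Filling along $\mu-u\lambda$ kills $\mu\otimes(1-uT^*)\xi$, and hence kills $\lambda\otimes\xi$. So the core of the handle, with coefficient $\xi$, caps off to a twisted 2-cycle away from $\R\times U$. Its self-intersection is
\[ -|\xi|^2+\langle T^*(1-uT^*)^{-1}\xi,\xi\rangle , \]
which is negative definite because $T$ is small. Let $\eta_\xi$ be a closed compactly supported 2-form dual to this cycle.

Now let $\omega$ be a self-dual form in the cokernel of $D^+$. It decays exponentially and is closed outside $\R\times U$. Near $\R\times U$ and on the ends, write $\omega=dt\wedge c+*c$. Then $\dot c=Hc$, where $H$ is the Hessian of the perturbed functional. So $v=\int_{-\infty}^tc$ satisfies $Dv=\omega$ on the union of the incoming end and a neighborhood of $\R\times U$.

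Up to homotopy, the cobordism is obtained from this union by attaching one 2-cell. The obstruction to extending $v$ therefore lies in $\mathfrak{su}(2)^*$. Since the form above is nondegenerate, the $\eta_\xi$ realize every obstruction. Hence $\omega=\eta_\xi+Dv$ everywhere, for some $\xi$ and some extension of $v$.

In temporal gauge on the outgoing end, $v$ converges exponentially to an element of $\ker H$. By nondegeneracy this element is exact, so we can make $v$ decay by subtracting an exact form. Then
\[ \|\omega\|^2=Q(\omega,\omega)=Q(\eta_\xi,\eta_\xi)\le0 , \]
and $\omega=0$. Thus $A_\alpha$ is regular. It is also isolated, so it has index zero.

\smallskip
Finally, add the much smaller generic perturbations needed for the other critical points and moduli spaces. By compactness and the regularity of $A_\alpha$, the map $\gr a_u$ sends each old generator to the corresponding generator plus terms with smaller $s$. So it is an isomorphism on the old subcomplexes.
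\end{proof}

\subsection{The Chern--Simons filtration}

Put $V_u^r=H_0(F_rC_u)$. Then $H_d(F_rC_u)=V_u^{r-d}$. Also $V_u^r$ is zero for very negative $r$, and equals $V_u$ for large $r$. The maps $a_u$ and $b_u$ act on these groups and commute with the maps that increase $r$. By (T2),
\begin{equation}\label{eqComm}
a_ub_{u-1}=b_ua_{u-1}\quad\text{on } V_{u-1}^r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmAny}]
Suppose that $K$ is nontrivial, $M$ is irreducible, and $f$ is compatible.

\smallskip
\emph{Nonvanishing.} We first show that $k>0$. Write $K(0)=N\#Z$ as in Lemma~\ref{LemZero}. The bundle twisted along $\mu$ is admissible on $N$, so the instanton homology of $N$ over $\mathbb C$ is nonzero \cite[Theorem 7.21]{KM}. By \cite{Scaduto}, the framed homology of $N$ is then nonzero, that of $Z$ has Euler characteristic $|H_1(Z)|$, and that of $N\#Z$ is their tensor product. By (T1) and universal coefficients, $k>0$.

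\smallskip
\emph{Splitting.} For $u<0$ let $P_u\colon C_u\to C_0$ be the composite of the maps $a$. For $u>0$ let $I_u\colon C_0\to C_u$ be the composite of the maps $a$. Isotope $f$ to respect the balls used for the sum with $T^3$. Followed by a continuation map, it gives a filtered homotopy equivalence $\varphi\colon C_n\to C_{-m}$.

Since $f$ is compatible, it matches the old components. By (E2), $\gr\varphi$ restricts to a homotopy equivalence of the old subcomplexes. All generators of $C_0$ are old. So Proposition~\ref{PropOld} shows that $\gr(P_{-m}\varphi I_n)$ is a quasi-isomorphism. Each degree has only finitely many levels, and hence
\begin{equation}\label{eqSplit}
P_{-m}\,\varphi\, I_n\colon V_0^r\to V_0^r\quad\text{is an isomorphism for every } r .
\end{equation}
In particular, $a_{-1}\colon V_{-1}^r\to V_0^r$ is surjective and $a_0\colon V_0^r\to V_1^r$ is injective, for every $r$.

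Define
\[ N_u^r=\ker(P_u\colon V_u^r\to V_0^r)\quad(u<0),\qquad N_u^r=\coker(I_u\colon V_0^r\to V_u^r)\quad(u>0), \]
and write $N_u$ for $N_u^r$ with $r$ large. By \eqref{eqSplit}, $V_{-m}^r$ is the direct sum of $N_{-m}^r$ and the image of $\varphi I_n$. So $\varphi$ gives isomorphisms $N_n^r\to N_{-m}^r$ that commute with increasing $r$. If we put
\[ \nu(u)=\inf\{\,r : N_u^r\to N_u\text{ is nonzero}\,\}, \]
it follows that
\begin{equation}\label{eqEqual}
\nu(-m)=\nu(n).
\end{equation}

\smallskip
\emph{Dimensions.} Let $d_u=\dim V_u$. By (T1), $|d_{u+1}-d_u|\le k$. Since $a_{-1}$ is surjective and $a_0$ is injective, $d_{\pm1}=d_0+k$. By (T2), $2d_u\le d_{u-1}+d_{u+1}$. Together these give
\[ d_u=d_0+|u|k\quad\text{for all }u . \]
Thus $a_u$ is injective on $V_u$ for all $u\ge0$. Also $\dim N_u=|u|k>0$ for $u\ne0$, so $\nu(u)$ is finite. Finally, for $u\neq0$ the triangle (T2) is a short exact sequence, so
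\begin{equation}\label{eqInj}
(a_{u-1},b_{u-1})\colon V_{u-1}\to V_u\oplus V_u\quad\text{is injective for }u\ne0 .
\end{equation}

\smallskip
\emph{Steps away from zero.} We claim that $\nu(u)\ge\nu(u+1)$ for $-m\le u\le-2$ and for $1\le u<n$. It suffices to show that $a_u$ and $b_u$ induce maps $N_u^r\to N_{u+1}^r$, and that these have no common kernel on $N_u$. The map $a_u$ clearly induces such a map.

Suppose $u\le-2$. Since $a_0$ is injective, \eqref{eqComm} shows that $b_{-1}$ vanishes on $\ker a_{-1}$. Also $P_{u+1}b_u=b_{-1}a_{-2}\cdots a_u$. So $b_u$ maps $N_u^r$ into $N_{u+1}^r$. There is no common kernel by \eqref{eqInj}.

Suppose $u\ge1$. Since $a_{-1}$ is surjective, \eqref{eqComm} shows that the image of $b_0$ lies in that of $a_0$. Also $b_uI_u=a_u\cdots a_1b_0$. So $b_u$ descends to the cokernels. Let $x\in V_u$ represent an element of the common kernel. After subtracting an element of the image of $I_u$, we have $a_ux=0$ and $b_ux=I_{u+1}y$ for some $y\in V_0$. Then
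\[ I_{u+2}y=a_{u+1}b_ux=b_{u+1}a_ux=0 . \]
So $y=0$, and $x=0$ by \eqref{eqInj}. This proves the claim.

\smallskip
\emph{The step across zero.} In degree $d$, the complex $\Cone(a_u)$ is the sum of the degree $d-1$ part of $C_u$ and the degree $d$ part of $C_{u+1}$. Define
\[ \Psi\colon\Cone(a_{-1})\to\Cone(a_0),\qquad \Psi(z,y)=(b_{-1}z,\ g_0z+b_0y). \]
By (T2), this is a filtered chain map of degree zero. Its cone is the acyclic complex in (T2), so it is a quasi-isomorphism.

Because $a_{-1}$ is surjective and $a_0$ is injective at every level, we have natural identifications
\[ H_1(F_r\Cone(a_{-1}))=N_{-1}^r,\qquad H_1(F_r\Cone(a_0))=N_1^{r-1}. \]
So $\Psi$ gives maps $N_{-1}^r\to N_1^{r-1}$ that commute with increasing $r$ and are isomorphisms for large $r$. Hence $\nu(-1)\ge\nu(1)+1$.

Combining the steps gives $\nu(-m)\ge\nu(n)+1$, which contradicts \eqref{eqEqual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
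Write $M=M'\#Z$ with $M'$ irreducible and $Z$ closed. The group of $M'(\mu)$ is a free factor of $\pi$. So it is residually finite solvable, and $K$ is a nontrivial null-homotopic knot in $M'(\mu)$. By the uniqueness of oriented prime decompositions we may cancel $Z$, and so assume that $M$ is irreducible. Any orientation-preserving homeomorphism $Y_n\to Y_{-m}$ is then compatible by Proposition~\ref{PropSig}(1), and Theorem~\ref{ThmAny} excludes it.
\end{proof}

\section{Lens spaces and two-bridge knots}

\begin{proof}[Proof of Theorem~\ref{ThmLens}]
A null-homologous knot in a lens space $Y$ is null-homotopic. Suppose $Y_u\cong Y_v$ with $u<v$. By Theorem~\ref{ThmMain}, $u$ and $v$ do not have opposite signs. Reversing the orientation of $Y$ and relabeling if necessary, we assume $0\le u<v$.

Let $h_j=\dim\widehat{HF}(Y_j;\Z/2)$. The triangle of \cite[Theorem 3.1]{OS} gives $2h_j\le h_{j-1}+h_{j+1}$, and $h_j\ge|H_1(Y)|=h_0$. So $j\mapsto h_j$ is convex with a minimum at $0$, and $h_u=h_v$ forces $h_u=h_0$. Thus $Y_u$ is an L-space.

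The core of $Y_u$ is null-homologous and has a nontrivial surgery returning $Y_u$. By Gainullin's theorem \cite[Theorem 8.2]{Gainullin}, it bounds a disk. Then $\lambda$ bounds a disk in $M$, and $K$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorCross}]
Let $M$ be the exterior of the lift of the crossing arc in the branched double cover. The covers before and after the crossing change are fillings $M(\alpha)\cong M(\beta)$ at distance two. The two smoothings correspond to the slopes $(\alpha\pm\beta)/2$.

By Lee's theorem \cite[Theorem 1.7 and Lemma 2.4]{Lee}, the lift is null-homologous, and after a choice of signs $\beta=\alpha+2\lambda$, where $\lambda$ is its longitude. So the smoothings correspond to $\lambda$ and $\mu=\alpha+\lambda$. Since $b_1(M(\lambda))=1$, the two-bridge knot corresponds to $\mu$, and $M(\mu)$ is a lens space.

The core of $M(\mu)$ is null-homologous, and $\alpha$ and $\beta$ are its slopes $\pm1$. By Theorem~\ref{ThmLens}, $\lambda$ bounds a disk in $M$. Hence the lift of the crossing arc is trivial. The crossing is then nugatory, by the equivariant Dehn lemma argument of Lidman and Moore \cite[Section 3]{LM}.
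\end{proof}

\end{document}
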